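\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Imm}{\operatorname{Im}}

\begin{document}

\title{Freezing matter rogue waves of arbitrary order in Bose-Einstein condensates without the integrability condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rogue wave of order $N$ in the quasi-one-dimensional Gross-Pitaevskii equation with a time-dependent interaction and an expulsive trap. Plots of integrable solutions with $N=2,3$ have suggested that a strong trap turns such a wave into a first-order like one. We determine what the trap does for every $N$, without assuming integrability. If the trap strength exceeds a constant times $N^2$, then for any bounded modulation of the interaction the density has exactly $2N-1$ crests and $2N$ nodes in space-time. The power $N^2$ is optimal. The $j$th side crest appears at a trap strength of size $N^2/j^3$, for which we give an exact formula. Each side crest is lower than one sixth of the main crest, which accounts for the first-order appearance. For traps of any strength, the order is recorded in a conserved density tail.
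\end{abstract}
\maketitle

\section{Introduction}

Nonlinear Schr\"odinger (NLS) equations with variable coefficients describe localized waves in media that are tuned from outside. For a cigar-shaped Bose-Einstein condensate the model is the Gross-Pitaevskii (GP) equation
\begin{equation}
i\psi_t+\tfrac12\psi_{xx}+R(t)|\psi|^2\psi+\tfrac12\beta(t)^2x^2\psi=0. \label{gp}
\end{equation}
Here $R$ is the interaction strength and $\beta$ is the strength of an expulsive trap. Both are taken to be continuous. For $R=1$ and $\beta=0$, Eq.~(\ref{gp}) is the standard equation $iU_T+\frac12U_{XX}+|U|^2U=0$. We need three notions.

\paragraph*{(i) Rogue wave of order $N$:} This is the fundamental rational solution $U_N(X,T)$ of the standard equation, normalized by $U_Ne^{-iT}\to1$ at infinity \cite{pere,aas}. Its profile at the focusing time,
\[
q(X)=U_N(X,0),
\]
is real, even and rational, and $|q(0)|=2N+1$ \cite{wang,blm}. Throughout, $N\ge1$ and $m=N+\frac12$.

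\paragraph*{(ii) Hump:} This is a local maximum of $q(X)^2$ as a function of $X$.

\paragraph*{(iii) Crest and node:} A crest is a local maximum of the density $|\psi(x,t)|^2$ in both variables. A node is a zero of $\psi$.

\medskip
When $1/R$ solves $\ddot a=\beta^2a$, Eq.~(\ref{gp}) can be mapped to the standard equation \cite{serkin}. This is the Riccati integrability condition. Manikandan, Muruganandam, Senthilvelan and Lakshmanan \cite{mmsl} used the map for three traps. From plots they concluded that the waves of orders two and three become first-order like as the trap is strengthened. Related studies include \cite{yan,he,kengne}, and \cite{review} is a recent review. It is also known that such a map can arrest a rogue wave by keeping the transformed time bounded \cite{dai}. These constructions require integrability and treat low orders.

Results for all orders are available without a trap, notably the height \cite{wang} and the large-order limits \cite{blm,bm}. The zeros and humps of $q$ are familiar from low-order examples \cite{kedz,zhao}. For decaying data, expulsive traps are known to favour global existence and scattering \cite{carles1}. We know of no earlier count of the crests of a trapped rogue wave of general order.

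We use the lens transformation \cite{carles2}, which needs no relation between $R$ and $\beta$. Let $\ddot a=\beta^2a$ with $a(0)=1$, and put
\begin{equation}
\psi=\frac{V(X,t)}{\sqrt a}\exp\Big(\frac{i\dot a x^2}{2a}+i\int_0^t g\,dt'\Big),\qquad X=\frac xa,\quad A=\frac1{a^2},\quad g=\frac Ra. \label{lens}
\end{equation}
The \emph{trapped wave of order $N$} is defined by
\begin{equation}
iV_t+\tfrac12AV_{XX}+g(|V|^2-1)V=0,\qquad V(X,0)=q(X), \label{V}
\end{equation}
with $V-q$ continuous in time with values in every Sobolev space $H^k$. Except in Theorem~\ref{t3} we take $\dot a(0)=0$, so that $\psi(x,0)=q(x)$.

If $R=1/a$, then $V=U_N(X,T)e^{-iT}$ with $T=\int_0^tA\,dt'$. These are the solutions of \cite{mmsl}, centred at the origin and with background amplitude $r_0=1$. For another $r_0$, all trap strengths below are multiplied by $r_0^2$.

\begin{theorem}\label{t1}
There is an absolute constant $C_0$ with the following property. Let $I\ni0$ be an open time interval, possibly $\mathbb R$, on which
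\[
|R(t)|\le1,\qquad \beta(t)\ge C_0N^2 .
\]
Then the trapped wave of order $N$ exists on all of $I$. It has exactly $2N-1$ crests and exactly $2N$ nodes in $\mathbb R\times I$. They lie at $t=0$, at the humps and at the zeros of $q$ respectively.
\end{theorem}

The interaction may change sign and may vary arbitrarily fast. The constant interaction $R=1$, which is not integrable in such a trap, is included. The next result covers all trap strengths and shows that the power $N^2$ cannot be lowered.

\begin{theorem}\label{t2}
Let $N\ge2$ and $R(0)=1$. Let $X_1<\dots<X_{N-1}$ be the positive humps, let $h_j=q(X_j)^2$, and put
\begin{equation}
\beta_{N,j}^2=\frac8{X_j^2}\left[\frac3{X_j}\sqrt{m^2+\big(X_j^2-\tfrac14\big)h_j}-2-h_j\right]. \label{thr}
\end{equation}
\begin{enumerate}
\item[(a)] The points $(\pm X_j,0)$ are crests if $\beta(0)>\beta_{N,j}$, and saddles of the density if $0\le\beta(0)<\beta_{N,j}$.
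\item[(b)] There are absolute constants $c,C>0$ such that $cN^2/j^3\le\beta_{N,j}\le CN^2/j^3$.
\item[(c)] If $0<\beta_0<\beta_{N,1}$, there are coefficients with $0<R\le1$ and $\beta\ge\beta_0$ for which the wave has at least $2N+1$ crests.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t3}
For any $R$, $\beta$ and $\dot a(0)$, as long as $a>0$ and the trapped wave exists,
\[
\lim_{|x|\to\infty}x^2\big(a|\psi|^2-1\big)=-N(N+1)\,a^2 .
\]
\end{theorem}

The main difficulty is uniformity in $N$. The profile $q$ varies on lengths from $1/N$ at the centre to order one at $|X|\sim N$. Extra crests and nodes must be excluded on all these scales and on the infinite background.

Section II gives the required description of $q$. Theorem~\ref{t1} is proved in Sec.~III. In Sec.~IV we prove Theorems~\ref{t2} and~\ref{t3} and return to the three traps of \cite{mmsl}. Section V concludes, and the Appendix derives the equation for $q$. The letters $c$, $C$, $C_k$ denote positive constants independent of $N$.

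\section{Characteristics of rogue waves at the focusing time}

\subsection{Equation for the profile}

By symmetry we work on $X\ge0$. Put
\[
u=Xq,\qquad \mu=\int_0^Xq^2\,dX',\qquad d=\tfrac12(\mu-2X+Xq^2).
\]

\begin{lemma}\label{l1}
The profile satisfies
\begin{equation}
u''=-4dq,\qquad (d+X)^2+\tfrac14u'^2=m^2+u^2 . \label{ode}
\end{equation}
It has exactly $N$ positive zeros $\xi_1<\dots<\xi_N$, all simple.
\end{lemma}

The proof is in the Appendix. The definition of $d$ gives $d'=qu'-1$. The second equation in (\ref{ode}) can be written in two further ways:
\begin{align}
E&:=d^2+\tfrac14u'^2=m^2-X(\mu-X),\qquad E'=-2d, \label{E}\\
\Delta&:=4m^2-\mu^2=u'^2+2X(\mu-2X)q^2+X^2q^4. \label{D}
\end{align}
At infinity, $q=1-\gamma X^{-2}+O(X^{-4})$ for some $\gamma$. Substitution in (\ref{ode}) gives
\begin{equation}
d=\tfrac12\gamma X^{-3}+O(X^{-5}),\qquad \gamma=\tfrac12N(N+1). \label{tail}
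\end{equation}

\subsection{Humps}

\begin{lemma}\label{l2}
We have $d>0$ for all $X>0$, and $2X<\mu\le2m$ on $(0,\xi_N]$. The profile has exactly $2N-1$ humps, one between each pair of consecutive real zeros, and all are nondegenerate.
\end{lemma}

\begin{proof}
\emph{Near the centre.} Take the largest interval $[0,X_*]\subset[0,\pi/(4m)]$ on which $\mu\ge X$. There $E\le m^2$, so $|u'|\le2m$, $|q|\le2m$ and $d\le4m^2X$. Since $u''+4(d/X)u=0$ and $|u'(0)|=2m$, Sturm comparison gives $|u|\ge\frac12\sin4mX$. Hence
\[
\mu\ge m\int_0^{4mX}\frac{\sin^2s}{s^2}\,ds .
\]
The right side is concave in $X$. At $X=\pi/(4m)$ it equals $m\,\mathrm{Si}(2\pi)=1.418\ldots m$. As $m\ge3/2$, it follows that $X_*=\pi/(4m)$ and
\begin{equation}
\mu\ge1.8\,m^2X>4X\quad\Big(0<X\le\frac\pi{4m}\Big),\qquad \mu>\sqrt2\,m\quad\Big(X\ge\frac\pi{4m}\Big). \label{mu}
\end{equation}

\emph{Beyond the last zero.} By (\ref{tail}), $d>0$ for large $X$. Let $X_\dagger\ge\xi_N$ be the smallest number such that $d>0$ on $(X_\dagger,\infty)$. On this interval $q>0$. The function $p=Xq'$ satisfies $(Xp)'=-4Xdq<0$, and $Xp\to0$ at infinity. Thus $p$ is positive and decreasing, and $q$ increases to $1$.

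Differentiating $d'=q^2+qp-1$ gives
\[
d''-\frac{d'}X+4q^2d=f,\qquad f=\frac{p^2+1-q^2}X ,
\]
and $f'<0$ on the interval. We use an energy function of Sonin's type \cite{szego}, namely $\mathcal E=d'^2+4q^2d^2-2fd$. It satisfies
\[
\mathcal E'=\frac{2d'^2}X+8qq'd^2-2f'd>0,\qquad \mathcal E(\infty)=0 .
\]
So $\mathcal E(X_\dagger)<0$, which forces $d(X_\dagger)\ne0$. Therefore $X_\dagger=\xi_N$, and $d>0$ and $q'>0$ on $[\xi_N,\infty)$.

\emph{The remaining range.} At $\xi_N$ we have $\mu-2X=2d>0$. Suppose that $\mu-2X$ has a zero in $(0,\xi_N)$, and let $X_0$ be the largest one. Then $q(X_0)^2\ge2$, so $d(X_0)\ge X_0$. Equation (\ref{E}) gives $X_0^2\le m^2-X_0^2$, hence $\mu(X_0)=2X_0\le\sqrt2\,m$. This contradicts (\ref{mu}). So $\mu>2X$, and therefore $d>0$, on $(0,\xi_N]$. Equation (\ref{D}) at $\xi_N$ gives $\mu\le2m$.

Finally, $Xq''+2q'=-4dq$ shows that $qq''<0$ at every positive critical point of $q$. At the origin, $3q''=-4(4m^2-1)q$. Every critical point of $q$ is thus a nondegenerate maximum of $q^2$. There is exactly one between consecutive zeros, and none beyond $\pm\xi_N$.
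\end{proof}

Since $E$ decreases from $m^2$, we obtain for all $X>0$
\begin{equation}
0<d\le m,\qquad |u'|\le2m,\qquad |q|\le2m,\qquad -\frac{m^2}{X^2}\le q^2-1\le\frac{2m}X . \label{basic}
\end{equation}
The last pair of bounds follows from $X(q^2-1)=2d-(\mu-X)$ and (\ref{E}). Lemma~\ref{l2} also gives $\xi_N<m$. On $[\xi_N,\infty)$ the function $u$ is concave and $u'\to1$, so
\begin{equation}
u'\ge1\quad(X\ge\xi_N),\qquad q\ge\tfrac12\quad(X\ge2m). \label{out}
\end{equation}

\subsection{Estimates uniform in the order}

By (\ref{mu}),
\begin{equation}
\mu-2X\ge m/5\quad\text{for}\quad \frac1{4m}\le X\le \frac m2 , \label{gap}
\end{equation}
so $d\ge m/10$ in this range. Let $z_j$ be the $j$th positive zero of the Bessel function $J_1$; it obeys $j\pi<z_j<(j+1)\pi$. The function $\sqrt X J_1(2\sqrt{kX})$ solves $w''+(k/X)w=0$. Sturm comparison of $u$ with the cases $k=4m$ and $k=2m/5$ gives
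\begin{equation}
\frac{z_j^2}{16m}\le\xi_j\le\frac{5z_{j+1}^2}{4m}\qquad(1\le j\le N). \label{zeros}
\end{equation}
For the upper bound, the comparison gives $\xi_j\le5z_{j+1}^2/(8m)$ when this number is at most $m/2$; otherwise we use $\xi_j<m$. The lower bound shows that $\xi_N\ge m/4$.

Define a local length $\ell$ and a parameter $\sigma\in(0,1]$ by
\[
\ell(X)=\min\Big\{1,\sqrt{|X|/m+m^{-2}}\Big\},\qquad \sigma=\frac1{m\ell}.
\]

\begin{lemma}\label{l3}
For all $X$ and all $k\ge0$,
\begin{equation}
|q^{(k)}|\le C_k\ell^{-k-1},\qquad \ell|q|+\ell^2|q'|\ge c\,\sigma . \label{unif}
\end{equation}
For $|X|\ge m$ and $k\ge1$, also $|q^{(k)}|\le C_km/|X|$.
\end{lemma}

\begin{proof}
\emph{Upper bounds.} Use $u''=-4dq$, $d'=qu'-1$ and $q(X)=\int_0^1u'(sX)\,ds$. Starting from (\ref{basic}), induction shows that the $k$th derivatives of $q$, $u'$ and $d$ are at most $C_km^{k+1}$. This settles $X\le1/m$.

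For $X\ge1/m$ put $P=u'/X$, $D=d/X$ and $Y=1/X$. Then
\[
q'=P-qY,\quad P'=-4Dq-PY,\quad D'=qP-Y-DY,\quad Y'=-Y^2 .
\]
By (\ref{basic}), $q$ and $Y$ are $O(\ell^{-1})$, while $P$ and $D$ are $O(\ell^{-2})$. Each differentiation therefore costs at most one more factor $\ell^{-1}$. For $k\ge1$, every monomial in $q^{(k)}$ contains $P$, $D$ or $Y$. Each of these is at most $2m/X$ in size, which gives the last assertion.

\emph{Lower bound.} We must show that $|q|+\ell|q'|\ge c/(m\ell^2)$. For $X\le1/(4m)$ this follows from $|u|\ge\frac12\sin4mX$. For $X\ge2m$ it follows from $q\ge\frac12$. For $\xi_N\le X\le2m$ it follows from $q+Xq'\ge1$ and $\ell\ge\frac12$.

Now let $1/(4m)\le X\le\xi_N$. The function $\Delta$ decreases, and $\Delta(\xi_N)\ge1$ by (\ref{D}) and (\ref{out}). Also $\Delta(1/(4m))\ge3m^2$, because $|q|\le2m$. While $X\le m/2$, Eqs.~(\ref{D}) and (\ref{gap}) give
\[
\big(\log(X\Delta)\big)'=\frac1X-\frac{2\mu q^2}\Delta\ge\frac1X-\frac{\mu}{X(\mu-2X)}=-\frac2{\mu-2X}\ge-\frac{10}m .
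\]
For $X\ge m/2$ we use $\Delta\ge1$. Hence $\Delta\ge cm/X$ on the whole range.

On the other hand, (\ref{D}) and (\ref{basic}) give $\Delta\le2X^2q'^2+15\,mXq^2$. Therefore
\[
\frac Xm\,q'^2+q^2\ge\frac c{X^2}.
\]
The claim follows because $X/m\le\ell^2$.
\end{proof}

The side humps are low:
\begin{equation}
h_j<\tfrac16\,q(0)^2\qquad(1\le j\le N-1). \label{low}
\end{equation}
Indeed, here $m\ge5/2$, and $X_j>0.91/m$ by (\ref{zeros}). At a hump $u'=q$, so (\ref{D}) and (\ref{mu}) give
\[
h_j\big[1+2X_j(\mu-2X_j)+X_j^2h_j\big]<2m^2 .
\]
If $X_j\le m/2$, then $2X_j(\sqrt2\,m-2X_j)\ge2$, and $h_j<2m^2/3=q(0)^2/6$. If $X_j>m/2$, then $h_j<2\sqrt2<25/6\le q(0)^2/6$.

\section{Characteristics of rogue waves in strong traps}

\subsection{Propagation of the local scales}

Put $s(t)=\big|\int_0^t(A+|g|)\,dt'\big|$.

\begin{lemma}\label{l4}
There is an absolute $\epsilon_0>0$ such that, if $m^2s\le\epsilon_0$ on $I$, then Eq.~(\ref{V}) has a unique solution on $I$, and
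\begin{equation}
|\partial_X^kV|\le C\ell^{-k-1}\quad(k\le4),\qquad |\partial_X^k(V-q)|\le Cs\,\ell^{-k-3}\quad(k\le2). \label{prop}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Existence.} Write $y=mX$, $q=m\tilde q$ and $V=m(\tilde q+W)$. Then $W(y,0)=0$ and
\[
iW_t+\tfrac12m^2A\,(W+\tilde q)_{yy}+m^2g\,\big(|\tilde q+W|^2-m^{-2}\big)(\tilde q+W)=0 .
\]
By Lemma~\ref{l3} and (\ref{basic}), $\tilde q$ is bounded, while $\tilde q^2-m^{-2}$ and each derivative of $\tilde q$ are $O(1/(1+|y|))$. These bounds are uniform in $N$. So the source terms are uniformly bounded in every $H^k$.

The free propagator is unitary on $H^{12}$, and $H^{12}$ is an algebra. For small $\epsilon_0$ the Duhamel map is therefore a contraction of the unit ball of $C(I;H^{12})$. Uniqueness and persistence of higher regularity follow in the usual way. In particular,
\begin{equation}
|\partial_X^kV|\le Cm^{k+1}\qquad(k\le11). \label{crude}
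\end{equation}

\emph{Localization.} Fix $X_0$, and let $\ell_0$ and $\sigma_0$ be the values of $\ell$ and $\sigma$ there. Put $\zeta=(X-X_0)/\ell_0$ and $v=\ell_0V$. Then
\[
iv_t+m^2\sigma_0^2\Big[\tfrac12Av_{\zeta\zeta}+g(|v|^2-\ell_0^2)v\Big]=0 .
\]
Define
\[
M_k(t)^2=\sum_{l\le k}\int|\partial_\zeta^lv|^2\,\sech\zeta\,d\zeta .
\]
We have $|\ell(X)^2-\ell_0^2|\le\sigma_0|\zeta|\ell_0^2$ and $\ell(X)\ge\sigma_0\ell_0$. Using the first bound for $|\zeta|\le1/(2\sigma_0)$ and the second otherwise, we get $\ell_0/\ell(X)\le2(1+|\zeta|)$. Lemma~\ref{l3} then gives $M_k(0)\le C_k$.

Differentiate $M_k^2$ in time. After one integration by parts, the dispersive term contributes at most $Cm^2\sigma_0^2AM_kM_{k+1}$. For the cubic term we use, on each unit interval, the inequality
\[
\big\||v|^2v\big\|_{H^k}\le C\|v\|_\infty^2\|v\|_{H^k}.
\]
Since $|v|\le C/\sigma_0$ by (\ref{crude}), that term contributes at most $Cm^2|g|M_k^2$. Gronwall's inequality gives
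\[
\sup_IM_k\le C+C\sigma_0^2\sup_IM_{k+1}\qquad(k\le10).
\]
By (\ref{crude}), $M_{11}\le C\sigma_0^{-12}$. Six applications give $M_5\le C$. Sobolev's inequality at $\zeta=0$ yields the first bound in (\ref{prop}). The second follows by inserting the first in (\ref{V}) and integrating in time.
\end{proof}

We now prove Theorem~\ref{t1}. Put $\beta_0=C_0N^2$. Since $\beta\ge\beta_0$ and $\dot a(0)=0$, comparison with the constant trap gives
\begin{equation}
a\ge\cosh\beta_0t,\qquad \frac{|\dot a|}a\ge\beta_0\tanh\beta_0|t|,\qquad s\le\frac\pi{\beta_0}\tanh\beta_0|t| . \label{trap}
\end{equation}
The last bound uses $|R|\le1$ and $\int_0^r\sech r'\,dr'=\arcsin(\tanh r)$. Thus $m^2s\le\epsilon$, where $\epsilon=9\pi/(4C_0)$ is as small as we wish. Lemma~\ref{l4} gives existence on $I$.

For a fixed $X$, set
\[
v_k(t)=\ell^{k+1}\partial_X^kV(X,t),\qquad \tau=s/\ell^2\le\epsilon\sigma^2 .
\]
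The numbers $v_k(0)$ are real. For $k\le2$ and small $\epsilon$, Lemmas~\ref{l3} and~\ref{l4} give
\begin{equation}
|v_k|\le C,\qquad |v_k(t)-v_k(0)|\le C\tau,\qquad |v_0|+|v_1|\ge c\sigma . \label{loc}
\end{equation}

\subsection{Crests}

The density is $\rho/a$, where $\rho=|V|^2$. We may look for its local maxima in the coordinates $(X,t)$. Equation (\ref{V}) gives
\begin{equation}
\rho_t=-A\,\Imm(\bar VV_{XX}). \label{cont}
\end{equation}

Consider any point at which $\rho_{XX}\le0$. There $|v_1|^2\le|v_0||v_2|\le C|v_0|$, so the last bound in (\ref{loc}) forces $|v_0|\ge c\sigma^2$. Since the initial values are real, $|\Imm(\bar v_0v_2)|\le C\tau$. Therefore
\begin{equation}
\frac{|\rho_t|}\rho\le\frac{CA\tau}{\ell^2\sigma^4}=Cm^4As\le\tfrac12\beta_0\tanh\beta_0|t| \label{key}
\end{equation}
for large $C_0$. The local length has cancelled, so this one estimate covers the whole line.

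At a crest we have $\rho_{XX}\le0$ and $\rho_t/\rho=\dot a/a$. For $t\ne0$ this contradicts (\ref{trap}) and (\ref{key}). So every crest lies at $t=0$, and it must be at a hump.

Conversely, take a hump. We have $\rho_t(X,0)=0$ for all $X$, so the point is critical and $\rho_{Xt}=0$ there. The Hessian of $\log(\rho/a)$ is
\begin{equation}
\operatorname{diag}\Big(\frac{\rho_{XX}}\rho,\ \frac{\rho_{tt}}\rho-\beta(0)^2\Big). \label{hess}
\end{equation}
The first entry is negative by Lemma~\ref{l2}. Hence (\ref{key}) holds at this $X$ for small $t$. Dividing it by $|t|$ gives $|\rho_{tt}|/\rho\le\beta_0^2/2$ at $t=0$, so the second entry is negative too. Each of the $2N-1$ humps is therefore a crest.

\subsection{Nodes}

Suppose that $V(X,t_0)=0$ with $t_0>0$; negative times are treated in the same way. Put $\theta=\ell^{-2}\int_0^{t_0}A\,dt$. Then $0<\theta\le\tau$, where $\tau$ now denotes the value at $t_0$. At this $X$,
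\[
i\dot v_0+\ell^{-2}\Big[\tfrac12Av_2+g(|v_0|^2-\ell^2)v_0\Big]=0 .
\]
The term containing $g$ does not change $|v_0|$. Since $v_0(t_0)=0$, we get $|v_0|\le C\theta$ on $[0,t_0]$. Integrating the equation and using (\ref{loc}), we find
\[
-iv_0(0)+\tfrac12\theta\,v_2(0)=O(\theta\tau).
\]
Taking the real part bounds $v_2(0)$. Thus both $|v_0(0)|$ and $|v_2(0)|$ are at most $C\epsilon\sigma^2$.

By (\ref{out}) it follows that $|X|\le2m$, and so $|X|/\ell\le2/\sigma$. Also $|d|\ell\le1/\sigma$. The profile equation $Xq''+2q'=-4dq$ reads
\[
2v_1(0)=-\frac X\ell\,v_2(0)-4d\ell\,v_0(0).
\]
Hence $|v_0(0)|+|v_1(0)|\le C\epsilon\sigma$, which contradicts (\ref{unif}) for small $\epsilon$. The only nodes are therefore the $2N$ zeros of $q$ at $t=0$. This proves Theorem~\ref{t1}. \qed

\section{Characteristics of rogue waves in traps of any strength}

\subsection{Thresholds for the side crests}

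We prove Theorem~\ref{t2}. The solution exists near $t=0$ by Lemma~\ref{l4}, and (\ref{hess}) still holds. Since $R(0)=1$, near a side hump we have $V_t(X,0)=i\omega q$, where by (\ref{ode})
\[
\omega=\frac{q''}{2q}+q^2-1=1-\frac\mu X-\frac\eta X,\qquad \eta=\frac{q'}q .
\]
Differentiating (\ref{cont}) at $t=0$ gives $\rho_{tt}=-(q^2\omega')'$. At the hump this means $\rho_{tt}/\rho=-\omega''$.

The function $\eta$ satisfies $\eta'=-\eta^2-2\eta/X-4d/X$. At a hump of height $h$ we have $\eta=0$ and $d'=h-1$, so
\[
\Big(\frac\eta X\Big)''=\frac{20d}{X^3}-\frac{4(h-1)}{X^2},\qquad \Big(\frac\mu X\Big)''=\frac{2\mu}{X^3}-\frac{2h}{X^2}.
\]
Adding these and using $2d=\mu-2X+Xh$, we obtain
\begin{equation}
\frac{\rho_{tt}}\rho=\frac8{X^2}\Big(\frac{3d}X+1-h\Big)=\frac{8(d+\mu-X)}{X^3}. \label{kappa}
\end{equation}
At the hump, (\ref{ode}) gives $d+X=[m^2+(X^2-\frac14)h]^{1/2}$. So (\ref{kappa}) equals $\beta_{N,j}^2$, and part (a) follows from (\ref{hess}).

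Lemma~\ref{l2}, (\ref{mu}) and (\ref{basic}) give $m/\sqrt2<d+\mu-X<3m$ at a side hump. Hence
\[
\frac{4\sqrt2\,m}{X_j^3}<\beta_{N,j}^2<\frac{24\,m}{X_j^3}.
\]
Since $\xi_j<X_j<\xi_{j+1}$, part (b) follows from (\ref{zeros}).

For part (c), choose an even $\beta(t)\ge\beta_0$ with $\beta(0)=\beta_0$, and take $R=1/a$. If $\beta$ rises quickly enough, $T_*=\int_0^\infty a^{-2}dt$ is arbitrarily small. The density is $|U_N(X,T)|^2/a$ with $|T|<T_*$. It is even in $t$ and tends to zero as $|t|\to\infty$.

Surround the humps by small disjoint closed intervals in $X$. For small $T_*$, the maximum of the density over each interval and all times is attained in the interior. This gives one crest for each hump. For the humps $\pm X_1$ the maximum is not attained at $t=0$, because these points are saddles by (a). Each of them therefore gives two crests, and the total is at least $2N+1$. \qed

\medskip
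The trap thus turns side humps into crests, starting in the wings and moving inwards. Without a trap all side humps are saddles. At strength $\beta(0)$, at most $C[N^2/\beta(0)]^{1/3}$ of them fail to be crests.

\subsection{The conserved tail}

We prove Theorem~\ref{t3} on a compact time interval. The function $Z=V_X$ solves
\[
iZ_t+\tfrac12AZ_{XX}+g\big[(2|V|^2-1)Z+V^2\bar Z\big]=0,
\]
whose coefficients have bounded $X$-derivatives of all orders. Let $\langle X\rangle=(1+X^2)^{1/2}$. For $l=1,2$ the energy estimate, justified by truncating the weight, gives
\[
\frac{\mathrm d}{\mathrm dt}\|\langle X\rangle^lZ\|_{H^k}\le K\|\langle X\rangle^lZ\|_{H^k}+K\|\langle X\rangle^{l-1}Z\|_{H^{k+1}},
\]
with $K$ depending on the solution. The initial norms are finite, since $q'$ is rational and $O(X^{-3})$. So $\langle X\rangle^2Z$ stays bounded in $H^2$.

Consequently $X^2V_{XX}$ is bounded, and it tends to zero as $|X|\to\infty$ at each time. By (\ref{cont}) and dominated convergence, $\lim X^2(\rho-1)$ does not depend on $t$. By (\ref{tail}) it equals $-N(N+1)$. \qed

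\medskip
This gives a selection rule. A rogue wave of order $N'$ for the instantaneous interaction $R>0$ and background density $1/a$ has $|V|=|U_{N'}(\sqrt{Ra}\,X,T')|$ for some $T'$. The trapped wave can take this form only if
\[
N'(N'+1)=Ra\,N(N+1).
\]
Under the integrability condition $Ra=1$, so $N'=N$.

\subsection{The three integrable traps}

\paragraph*{(i) Time-independent trap.} Here $\beta=\beta_0$ and $R=\sech\beta_0t$, and all three theorems apply. For $N=2$,
\[
q+1=\frac{2(y-3)^2(y+3)}{y^3+3y^2+27y+9},\qquad y=4X^2 .
\]
So $X_1=\sqrt3/2$ and $h_1=1$, and (\ref{thr}) gives $\beta_{2,1}=8$. This agrees with the expansion $|U_2(X_1,T)|^2=1+32T^2+O(T^4)$ of the explicit solution. The side humps have only $1/25$ of the peak density, and at the value $\beta_0=5$ plotted in \cite{mmsl} they are still saddles. This is consistent with the first-order look of that plot.

\paragraph*{(ii) Monotonic trap.} Here $R=1+\tanh(\beta_0t/2)$ and $a=1/R$. The trap switches off as $t\to\infty$, so Theorem~\ref{t1} does not apply. In fact $T\to\infty$, and the whole later half of the free wave is traversed. Theorem~\ref{t3} applies.

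\paragraph*{(iii) Periodic trap.} Here $\beta^2=2\beta_0^2(1+3\tan^2\beta_0t)$, and $R=\cos^2\beta_0t$ after normalizing $R(0)=1$. All three theorems apply on $|t|<\pi/(2\beta_0)$, the interval between two singularities of the trap.

\section{Conclusion}

We have replaced the graphical observation of \cite{mmsl}, made for two orders and integrable coefficients, by an exact count for all orders and all bounded interactions. A trap stronger than $C_0N^2$ leaves exactly $2N-1$ crests and $2N$ nodes, and the power $N^2$ is optimal. The wave resembles a first-order one because its side crests are low, as (\ref{low}) shows. Its order can still be read from the crests, from the nodes, or from the tail.

We have not computed $C_0$. For weaker traps we have classified the side humps at the focusing time, but we have not counted the crests at other times. Triplets, sextets and breathers are not covered.

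\appendix
\section{Proof of Lemma~\ref{l1}}

We use the following representation of Bilman and Miller \cite[Secs.~1.1--1.3]{bm}. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For $k\ge0$ put $m_k=k+\frac12$ and
\[
\Phi_k=e^{-i\lambda X\sigma_3}\Big(\frac{\lambda-i}{\lambda+i}\Big)^{m_k\sigma_3/2},\qquad \mathbf G=\frac1{\sqrt2}\begin{pmatrix}1&1\\-1&1\end{pmatrix},
\]
with the branch cut $[-i,i]$. For each real $X$ there is a unique matrix $\mathbf P_k(\lambda)$ that is analytic off a circle enclosing the cut, tends to the identity at infinity, and satisfies
\[
\mathbf P_k^{\rm out}=\mathbf P_k^{\rm in}\,\Phi_k\mathbf G\Phi_k^{-1}
\]
on the circle. It has determinant one, and
\[
q_k:=2i\lim_{\lambda\to\infty}\lambda(\mathbf P_k)_{12}=(-1)^kU_k(X,0).
\]
These functions are real and even, and $q_0=1$. We now apply at finite order the isomonodromy argument that \cite{blm} uses at infinite order.

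\emph{The differential equation.} Drop the index $k$. The sign $(-1)^k$ does not affect (\ref{ode}). The matrix $\Psi=\mathbf P\Phi$ has constant jumps, so its logarithmic derivatives are rational in $\lambda$. Expansion at infinity gives
\[
\Psi_X\Psi^{-1}=-i\lambda\sigma_3+iq\sigma_2,\qquad \Psi_\lambda\Psi^{-1}=-iX\sigma_3+\frac{i\lambda u\sigma_2+\mathbf C}{\lambda^2+1},
\]
where $\mathbf C=i(c_1\sigma_1+c_2\sigma_2+c_3\sigma_3)$ does not depend on $\lambda$. The residues at $\lambda=\pm i$ give
\begin{equation}
\mathbf C\mp u\sigma_2=im\,\mathbf P(\pm i)\sigma_3\mathbf P(\pm i)^{-1}. \label{res}
\end{equation}
Compatibility of the two linear equations gives
\[
c_2=0,\qquad c_1=\tfrac12u',\qquad c_1'=2u-2qc_3,\qquad c_3'=qu' .
\]
At $X=0$ we have $\mathbf P^{\rm in}=\mathbf G^{-1}$, so $\mathbf C=im\sigma_1$. Thus $q_k(0)=2m_k$ and $c_3(0)=0$. Integration gives $c_3=\frac12(\mu+Xq^2)=d+X$. The equation for $c_1'$ is now the first equation in (\ref{ode}), and the square of (\ref{res}) is the second. The zeros of $q$ are simple because $u$ solves a linear second-order equation.

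\emph{The number of zeros.} Let $\mathbf D=\operatorname{diag}(\lambda-i,\lambda+i)$. The matrix $\mathbf P_{k+1}\mathbf D\mathbf P_k^{-1}$ has no jump, so
\begin{equation}
\mathbf P_{k+1}\mathbf D=(\lambda+\mathbf N_k)\mathbf P_k,\qquad q_{k+1}-q_k=2i(\mathbf N_k)_{12}, \label{dt}
\end{equation}
with $\mathbf N_k$ independent of $\lambda$.

Let $X>0$ be a zero of $q_k$, where $k\ge1$. By (\ref{res}), the first column of $\mathbf P_k(i)$ and the second column of $\mathbf P_k(-i)$ are eigenvectors of $\mathbf C_k$, with eigenvalues $im_k$ and $-im_k$. By (\ref{dt}) they are eigenvectors of $\mathbf N_k$, with eigenvalues $-i$ and $i$. Hence $\mathbf N_k=-\mathbf C_k/m_k$. The same argument, applied to the rows of $\mathbf P_k(\pm i)^{-1}$, gives $\mathbf N_{k-1}=-\mathbf C_k/m_k$. Therefore
\[
q_{k+1}=-q_{k-1}=Xq_k'/m_k\ne0\qquad\text{at every positive zero of }q_k .
\]

So $q_0,\dots,q_N$ is a Sturm sequence. As $X$ increases, its number of sign changes is unaffected by a zero of $q_k$ with $k<N$, and it rises by one at each zero of $q_N$. At $X=0$ all terms are positive. For large $X$ they alternate in sign. Hence $q_N$ has exactly $N$ positive zeros. \qed

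\end{document}
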